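# The width of a centrally symmetric three-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Simon–Smith width of a centrally symmetric three-sphere is at least twice the least area of a projective plane in the quotient, with equality if the Ricci curvature is positive. We also show that in every three-dimensional ellipsoid the smallest planar sphere has least area among all embedded minimal spheres. The proofs compare a sweepout with its antipodal image.

## 1 Introduction

### 1.1 Background

Let $\tau$ be the antipodal map of $S^3$, and give $S^3$ a metric invariant under $\tau$. By a theorem of Livesay [10], every free isometric involution of a three-sphere arises in this way. There are two standard constructions of minimal spheres in such a metric.

The first is the min-max construction of Simon and Smith [17]. Its critical value is the *width* $W$, the infimum over sweepouts by embedded spheres of the area of the largest slice. The second is to minimise area among embedded projective planes in $\mathbb{RP}^3=S^3/\tau$, and lift. The least area $\mathcal A$ was studied by Bray, Brendle, Eichmair and Neves [5].

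If there are no stable minimal spheres, then $W$ is the least area of an embedded minimal sphere, by Marques and Neves [13]. Hence $W\le 2\mathcal A$ in this case, as Ambrozio and Montezuma [2, 3] observed. Equality holds for homogeneous metrics, where all minimal spheres are congruent. This leaves the question of whether a sweepout can ever save area by breaking the symmetry. We show that it cannot.

**Theorem 1.1** *Every $\tau$-invariant metric on $S^3$ satisfies $W\ge 2\mathcal A$. In particular*
$$W\ \ge\ \frac4\pi\,\min_x d(x,\tau x)^2 .$$

Both inequalities are equalities for the round metric.

**Theorem 1.2** *Suppose in addition that there is no stable embedded minimal sphere, for example that the Ricci curvature is positive. Then $W=2\mathcal A$. The embedded minimal spheres of least area are exactly the lifts of the projective planes of least area, so they are all centrally symmetric.*

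It matters that the slices are spheres. If the Hopf fibres of the round sphere are shrunk by a factor $\epsilon$, there is a sweepout by tori of area at most $2\pi^2\epsilon$. An invariant sphere still meets every fibre twice, so it has area at least $2\pi$.

There is also a version for the sweepouts by singular spheres used by Colding and Minicozzi [6], and for other groups. We write $|X|$ for the two-dimensional Hausdorff measure of a set, and $|\sigma|$ for the area of a map, counted with multiplicity.

**Theorem 1.3** *Let a group $G$ of order $n\ge2$ act freely and isometrically on a Riemannian three-sphere, and let $\sigma_t$ be a singular sweepout. Then for some $t$ there is a closed set $Y\subset S^3/G$ which meets every non-contractible loop, with $|Y|\le(1-\frac1n)|\sigma_t|$.*

We do not claim that this constant is best possible for $n\ge3$.

Our main application is to the ellipsoids
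$$E=\Big\{x\in\mathbb R^4 : \sum x_i^2/a_i^2=1\Big\},\qquad a_1\ge a_2\ge a_3\ge a_4>0 .$$
The four coordinate sections of $E$ are minimal spheres, and the smallest is $\Gamma=E\cap\{x_1=0\}$. Yau [19] asked whether all minimal spheres in $E$ are planar. This holds for the round sphere by Almgren [1], and for nearly round ellipsoids by White [18]. Haslhofer and Ketover [9] found non-planar ones when $a_1$ is large, and studied the widths as $a_1\to\infty$. Bettiol and Piccione [4] found arbitrarily many in ellipsoids of revolution. We determine the one of least area for all values of the semi-axes.

**Theorem 1.4** *The width of $E$ is $|\Gamma|$, whether it is defined by embedded sweepouts or by singular sweepouts. Every embedded minimal sphere in $E$ has area at least $|\Gamma|$. If $a_1>a_2$, then equality holds only for $\Gamma$.*

We make no claim about minimal surfaces of higher genus in $E$.

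### 1.2 Outline

A sphere which contains an invariant circle is cut by it into two discs. Each disc projects to a possibly singular projective plane, and one of them has at most half the area of the sphere.

In Section 4 we show that every generic sweepout has such a slice, and describe how the slice meets its image. The method goes back to Dyson [7] and Livesay [10]. In Section 5 we remove the other curves of intersection at arbitrarily small cost in area, which makes the projective plane embedded.

Section 6 treats singular sweepouts, using the sphere theorem. In Section 7 we bound the area of a symmetric surface in an ellipsoid. We bound the area integrand below by an average of rotationally invariant integrands, and minimise each of these separately.

## 2 Preliminary definitions

### 2.1 Sweepouts

We regard $S^3$ as the unit sphere in $\mathbb R^4$, and write $\pi$ for the projection to the quotient.

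**Definition 2.1** *Sweepout.* A sweepout is a family $S_t=F_t(\{x_4=t\})$, for $t\in[-1,1]$, where $F_t$ is a smooth family of diffeomorphisms of $S^3$. The width is $W=\inf\max_t|S_t|$, the infimum being over all sweepouts.

**Definition 2.2** *Singular sweepout.* A singular sweepout is a continuous map $\sigma\colon S^2\times[-1,1]\to S^3$ such that each slice $\sigma_t$ is smooth, the slices $\sigma_{\pm1}$ are constant, and the induced map $S^3\to S^3$ has non-zero degree.

Every sweepout can be parameterised as a singular sweepout.

**Definition 2.3** *Halving surface.* A smooth closed embedded surface $\Sigma\subset S^3$ is halving if it bounds an open set $\Omega$ with $\tau\Omega=S^3-\overline\Omega$.

An invariant embedded sphere is halving, because $\tau$ has no fixed points and so cannot preserve a ball.

**Definition 2.4** *Special sphere.* A smooth embedded sphere $S$ is special if $S\cap\tau S$ is the disjoint union of the following sets.

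- A graph $\Theta=\gamma\cup\gamma'$, where $\gamma$ and $\gamma'$ are smooth invariant circles which meet in exactly two points $p$ and $\tau p$, and cross there transversely in $S$.
- Finitely many circles, none of them invariant, which we call *double curves*.

We also require $S$ and $\tau S$ to be transverse except at $p$ and $\tau p$.

### 2.2 General position

We use the same notion of general position as Maher and Rubinstein [12, Section 2.3].

Given a sweepout, extend $F_t$ smoothly over $[-2,2]$, and put $h(x,t)=x_4(F_t^{-1}x)-t$. Then $S_t$ is the zero set of $h(\cdot,t)$, and $h$ is positive at $t=-2$ and negative at $t=2$. Let $\tau$ act on the first factor of $S^3\times[-2,2]$, and put
$$C=\{h=h\circ\tau=0\}.$$
The level set of $t$ on $C$ is $C_t=S_t\cap\tau S_t$.

**Definition 2.5** *General position.* We say $h$ is in general position if zero is a regular value of $(h,h\circ\tau)$, and $t$ is a Morse function with distinct critical values on the closed surface $C/\tau$.

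**Lemma 2.6** *An arbitrarily small smooth perturbation puts $h$ in general position. The new slices are embedded spheres for $|t|<1$, and they are uniformly close to the old ones in position and in area.*

**Proof** For $t$ near $\pm1$ the slice $S_t$ has small diameter, so it misses $\tau S_t$. We therefore only need to perturb over a compact subinterval of $(-1,1)$. There zero is a regular value of each $h(\cdot,t)$, so a small perturbation moves each slice by a $C^1$-small isotopy.

Let $L$ be the non-trivial line bundle over $\mathbb{RP}^3\times[-2,2]$. Taking even and odd parts identifies functions $h$ with sections of $\mathbb R\oplus L$, and $C/\tau$ is the zero set of the section. First make the section transverse to zero. Then choose a small function $\eta$ so that $t+\eta$ is Morse on $C/\tau$ with distinct critical values, and transport $h$ by the equivariant diffeomorphism $(x,t)\mapsto(x,t+\eta(\pi x,t))$. $\square$

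### 2.3 Results on minimal surfaces

We use the following known results.

**(A)** The infimum $\mathcal A$ is attained by a smooth embedded minimal projective plane [5, Proposition 2.3].

**(B)** Suppose a Riemannian three-sphere contains no stable embedded minimal sphere. Then $W$ is the least area of an embedded minimal sphere. Moreover, each embedded minimal sphere is a slice of a sweepout whose other slices have strictly smaller area. See [13, proof of Theorem 3.4], and also [9, Section 3].

**(C)** Let $P_j$ be closed embedded surfaces of bounded area and genus in a closed three-manifold. Suppose $|P_j|$ exceeds the infimum of area in its isotopy class by an amount tending to zero. Then a subsequence converges as varifolds to a sum, with positive integer multiplicities, of disjoint smooth embedded minimal surfaces [14, Theorem 1].

**(D)** An open set $D$ with $|\partial D|<\infty$ has perimeter at most $|\partial D|$. Sets of bounded perimeter in a closed manifold form a compact family in $L^1$, on which perimeter is lower semicontinuous. In dimension three, a set which locally minimises perimeter has smooth boundary. See [8, 11].

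## 3 Reduction to three lemmas

Here we deduce Theorems 1.1, 1.2 and 1.4 from Theorem 1.3 and the three lemmas below. Their proofs occupy the rest of the paper.

**Lemma 4.1** *If $h$ is in general position, then some slice is a special sphere.*

**Lemma 5.1** *Let $S$ be a special sphere and let $\epsilon>0$. Then the $\epsilon$-neighbourhood of $\pi(S)$ contains a smooth embedded projective plane of area at most $\frac12|S|+\epsilon$.*

**Lemma 7.1** *Every halving surface in $E$ has area at least $|\Gamma|$. If $a_1>a_2$, then $\Gamma$ is the only invariant sphere of this area.*

**Proof of Theorem 1.1** Let $S_t$ be a sweepout and let $\epsilon>0$. By Lemmas 2.6, 4.1 and 5.1, there are a time $t$ and an embedded projective plane $P$ such that
$$|P|\le\tfrac12|S_t|+\epsilon,\qquad P\text{ lies within }\epsilon\text{ of }\pi(S_t).\tag{1}$$
Therefore $2\mathcal A\le W$.

An embedded projective plane in $\mathbb{RP}^3$ is one-sided, so its non-contractible loops are non-contractible in $\mathbb{RP}^3$. They have length at least $\min d(x,\tau x)$, and the second inequality follows from Pu's inequality [16]. $\square$

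**Proof of Theorem 1.2** The projective plane in (A) lifts to an embedded minimal sphere of area $2\mathcal A$. So (B) and Theorem 1.1 give $W=2\mathcal A$, and the lift has least area among embedded minimal spheres.

Conversely, let $S$ be an embedded minimal sphere of area $2\mathcal A$. We must show that $S=\tau S$. By (B), choose a sweepout whose unique largest slice is $S_{t_0}=S$. Apply (1) with $\epsilon_j\to0$ to obtain times $t_j$ and projective planes $P_j$. Since $|P_j|\ge\mathcal A$, we have $|P_j|\to\mathcal A$ and $t_j\to t_0$.

By (C), a subsequence converges to a varifold of mass $\mathcal A$ supported on a smooth embedded minimal surface, and by (1) this surface lies in $\pi(S)$. Its preimage $\Sigma$ is an invariant embedded minimal surface in $S\cup\tau S$, with $|\Sigma|\le2\mathcal A$.

Now $\Sigma$ shares an open set with $S$ or $\tau S$, and hence with both. By unique continuation, both are components of $\Sigma$. Each has area $2\mathcal A$, so they are the same component. $\square$

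**Proof of Theorem 1.4** The sections of $E$ by the hyperplanes $x_1=\text{constant}$ form a sweepout whose largest slice is $\Gamma$. So both widths are at most $|\Gamma|$.

Let $\sigma$ be a singular sweepout, and apply Theorem 1.3 with $G=\{1,\tau\}$. The covering $\pi$ has a continuous section over the complement of $Y$. Its image is an open set $D$ with $\tau D=E-D$ up to measure zero, and
$$|\partial D|\le2|Y|\le\max_t|\sigma_t|.$$

By (D), there is a set of least perimeter among all sets with this symmetry. It minimises perimeter in any small ball $B$, since a change in $B$ can be matched by the opposite change in $\tau B$. So its boundary is a halving surface, and Lemma 7.1 gives $|\Gamma|\le\max_t|\sigma_t|$. Thus both widths equal $|\Gamma|$.

As $E$ has positive curvature, (B) shows that $|\Gamma|$ is the least area of an embedded minimal sphere. A minimal sphere of this area is invariant by Theorem 1.2, so the last assertion follows from Lemma 7.1. $\square$

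## 4 Every generic sweepout contains a special sphere

**Lemma 4.1** *If $h$ is in general position, then some slice is a special sphere.*

**Proof**

**Step 1** *Some $C_t$ has an invariant component.*

Suppose not. Then $\tau$ pairs off the finitely many components of each $C_t$, so there is a continuous odd function $C_t\to\{\pm1\}$. It extends to a neighbourhood of $C_t$ in $C$, which contains $C_s$ for all $s$ near $t$.

We may therefore cover $[-2,2]$ by open intervals $I_1,\dots,I_k$, of which only consecutive ones meet, and choose a continuous odd function $\delta_i$ with values $\pm1$ on the part of $C$ over $I_i$. Let $\chi_i(t)$ be a subordinate partition of unity. Then
$$\phi=\Big(\sum_{i\text{ odd}}\chi_i\delta_i,\ \sum_{i\text{ even}}\chi_i\delta_i\Big)$$
is an odd map from $C$ to $\mathbb R^2-\{0\}$. Extend it to a continuous odd map from $S^3\times[-2,2]$ to $\mathbb R^2$.

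The odd map $(\phi,\,h-h\circ\tau)$ defines a section of $L\oplus L\oplus L$. It has no zeros on the compact set $X=\{h+h\circ\tau=0\}/\tau$. Approximate it by a smooth section which has no zeros on $X$, and which is transverse to zero in the interior and on the boundary.

The zero set is a compact one-manifold. It has an odd number of boundary points on each of $\mathbb{RP}^3\times\{\pm2\}$, because $w_1(L)^3\ne0$. Some arc of zeros therefore joins the two ends. But $h+h\circ\tau$ has opposite signs at the two ends, so this arc meets $X$, a contradiction.

**Step 2** *The shape of the invariant component.*

Fix such a time $t$, and let $\Theta$ be an invariant component of $C_t$. The spheres $S_t$ and $\tau S_t$ are transverse exactly at the regular points of $t$ on $C$. By general position, $C_t$ contains at most one orbit of critical points.

Orient $C$ as the zero set of $(h,h\circ\tau)$. The map $\tau$ preserves the orientation of $S^3\times[-2,2]$ and exchanges the two defining functions, so it reverses the orientation of $C$. Orient the regular part of $C_t$ as the boundary of the sublevel set of $t$. Then $\tau$ reverses this orientation too.

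An orientation reversing homeomorphism of a circle or an open arc has a fixed point. So no circle component of $C_t$ is invariant, and no edge is invariant. An isolated point is not invariant either. Hence $\Theta$ is a connected graph whose vertices are two saddle points $p$ and $\tau p$, and the other components of $C_t$ are non-invariant circles of transverse intersection.

At a saddle the level set consists of two smooth arcs crossing transversely. Two opposite half-edges are outgoing, and the other two are incoming.

Choose an edge $e$ joining the two vertices, and name them so that $e$ is oriented from $p$ to $\tau p$. Since $\tau$ exchanges the vertices and reverses orientations, $\tau e$ also runs from $p$ to $\tau p$. So $e$ and $\tau e$ are opposite at both vertices, and $\gamma=e\cup\tau e$ is a smooth invariant circle.

The remaining half-edges are outgoing at $\tau p$ and incoming at $p$. They form two edges $e'$ and $\tau e'$, whose union is a second smooth invariant circle $\gamma'$ crossing $\gamma$ transversely. So $S_t$ is special. $\square$

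## 5 Removing double curves

**Lemma 5.1** *Let $S$ be a special sphere and let $\epsilon>0$. Then the $\epsilon$-neighbourhood of $\pi(S)$ contains a smooth embedded projective plane of area at most $\frac12|S|+\epsilon$.*

**Proof**

**Step 1** *Reduce to the case $S\cap\tau S=\Theta$.*

We use a disc exchange, as in Meeks and Yau [15]. Since $\Theta$ is connected, each double curve $c$ bounds exactly one disc $D_c\subset S$ which misses $\Theta$. Choose $c$ so that $|D_c|$ is least.

The interior of $D_c$ contains no double curve, so $D_c\cap\tau S=c$. Consequently $\tau D_c$ meets $S$ only in its boundary $\tau c$. As $c\neq\tau c$, the discs $D_c$ and $\tau D_c$ are disjoint.

Remove from $S$ a disc slightly larger than $D_{\tau c}$, leaving a surface $S_0$. Cap off $S_0$ with a parallel copy $\Delta$ of $\tau D_c$, rounded at its boundary, to obtain a smooth embedded sphere $S'=S_0\cup\Delta$. We may take $\Delta$ disjoint from $\tau S$, and so close to $\tau D_c$ that it is also disjoint from $\tau\Delta$. Then
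$$S'\cap\tau S'=S_0\cap\tau S_0 .$$
This is a union of components of $S\cap\tau S$ which includes $\Theta$ and omits $c$. So $S'$ is special, with fewer double curves.

Up to an arbitrarily small error, the area of $S'$ is $|S|-|D_{\tau c}|+|D_c|$, which is at most $|S|$. Also $\pi(S')$ lies in an arbitrarily small neighbourhood of $\pi(S)$. After finitely many repetitions there are no double curves.

**Step 2** *Take the smaller half.*

Now suppose $S\cap\tau S=\gamma\cup\gamma'$. Let $D\subset S$ be a disc bounded by $\gamma$ with $|D|\le\frac12|S|$. As $\gamma'$ crosses $\gamma$, exactly one of its two edges, say $e'$, lies in $D$. Thus
$$D\cap\Theta=\gamma\cup e',\qquad \tau D\cap\Theta=\gamma\cup\tau e',$$
and so $D\cap\tau D=\gamma$. It follows that $\pi(D)$ is a topologically embedded projective plane of area $|D|$. It is smooth except for a crease along the smooth circle $\pi(\gamma)$.

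The two sheets meet at a non-zero angle all along the crease. Away from $p$ and $\tau p$ this follows from transversality. At $p$ the discs $D$ and $\tau D$ have the same tangent plane, spanned by the tangents to $\gamma$ and $\gamma'$. They contain the opposite edges $e'$ and $\tau e'$, so they leave $\gamma$ in opposite directions. The same holds at $\tau p$.

We may therefore round off the crease in an arbitrarily small neighbourhood, with an arbitrarily small change in area. $\square$

## 6 Singular sweepouts

In this section we prove Theorem 1.3. Put $M=S^3/G$ and $f_t=\pi\circ\sigma_t$. The manifold $M$ is orientable, since a map of $S^3$ without fixed points has degree one. It is irreducible, since it is covered by $S^3$.

We follow the non-contractible part of the complement of the slices through the sweepout. Maher and Rubinstein use this technique for embedded spheres in [12, Section 4].

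For $y\notin f_t(S^2)$, let $d(t,y)$ be the degree at $y$ of $\pi\circ\sigma$ on the ball obtained from $S^2\times[-1,t]$ by collapsing $S^2\times\{-1\}$. This is a locally constant function of $(t,y)$. It is zero at $t=-1$, and is a non-zero constant at $t=1$.

**Lemma 6.1** *For some $t$, the set $f_t(S^2)$ meets every non-contractible loop in $M$.*

**Proof** Suppose $\alpha$ and $\beta$ are non-contractible loops which miss $f_t(S^2)$. We claim that $d(t,\cdot)$ takes the same value on both.

After a small perturbation they form an embedded link $K$. An embedded sphere in $M-K$ bounds a ball in $M$, and this ball contains neither $\alpha$ nor $\beta$. So $\pi_2(M-K)=0$ by the sphere theorem, and $f_t$ extends to a map of a ball into $M-K$. Gluing this to the ball which defines $d(t,\cdot)$ gives a map $S^3\to M$. Its degree is the value of $d(t,\cdot)$ both on $\alpha$ and on $\beta$, which proves the claim.

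If the lemma were false, this common value would be defined for every $t$. A loop which misses one slice also misses the nearby slices, so the value would be locally constant in $t$. But it is zero at $t=-1$ and non-zero at $t=1$. $\square$

**Proof of Theorem 1.3** Take $t$ as in Lemma 6.1, and let $Z=f_t(S^2)$. Let $Z'$ be the set of points of $Z$ with exactly one preimage, at which $f_t$ is an immersion. This set is open in $Z$. Near a point of $Z'$ the set $Z$ is an embedded disc, and $d(t,\cdot)$ changes by one across it. The area formula gives
$$|\sigma_t|\ \ge\ |Z'|+2|Z-Z'|.$$

Every loop in $M-Z$ is contractible in $M$, so $\pi$ has a continuous section $s$ over $M-Z$. For $g\in G$, define a section $s_g$ to be $s$ where $d(t,\cdot)$ is even, and $g\circ s$ where it is odd.

Near each point of $Z'$, exactly one of the $n$ sections $s_g$ extends continuously across $Z$. This partitions $Z'$ into $n$ relatively open sets $Z_g$. Choose $g$ with $|Z_g|\ge|Z'|/n$, and put $Y=Z-Z_g$.

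The set $Y$ is closed, and $s_g$ extends over its complement. So $Y$ meets every non-contractible loop. Since $n\ge2$,
$$|Y|\le\big(1-\tfrac1n\big)|Z'|+|Z-Z'|\le\big(1-\tfrac1n\big)|\sigma_t|.\qquad\square$$

## 7 Halving surfaces in ellipsoids

**Lemma 7.1** *Every halving surface in $E$ has area at least $|\Gamma|$. If $a_1>a_2$, then $\Gamma$ is the only invariant sphere of this area.*

In this section $S^3$ has the round metric. For a surface $\Sigma\subset S^3$ and a vector $m\in\mathbb R^4$, let $m^\perp$ be the projection of $m$ to the normal two-plane of $\Sigma$ in $\mathbb R^4$. It varies from point to point of $\Sigma$.

We begin with a rotationally invariant inequality, proved by a form of spherical symmetrisation.

**Lemma 7.2** *Let $\Sigma\subset S^3$ be a halving surface, let $m\in\mathbb R^4$, and let $k\ge0$. Then*
$$\int_\Sigma\max(k,\|m^\perp\|)\ \ge\ 4\pi\int_0^1\max(k,\|m\|\,r)\,dr .$$
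*Equality holds for any great sphere whose hyperplane contains $m$.*

**Proof** On such a great sphere $\|m^\perp\|=|\langle m,x\rangle|$, which is uniformly distributed on $[0,\|m\|]$. This gives the last assertion.

By scaling and continuity, we may assume that $m$ is a unit vector and that $\langle m,x\rangle$ is a Morse function on $\Sigma$. Write $\langle m,x\rangle=\sin\beta$, and let $L_\beta$ be the level sphere of $\beta$ in $S^3$. It has radius $\cos\beta$.

Let $\frac12(1+w(\beta))$ be the proportion of $L_\beta$ lying in $\Omega$. The function $w$ is continuous on $(-\pi/2,\pi/2)$, and smooth apart from finitely many values. Since $\Sigma$ is halving, $w(0)=0$.

Let $\beta\neq 0$ be a regular value. Along $c=\Sigma\cap L_\beta$, let $\theta\in(0,\pi)$ be the angle between $\nabla\beta$ and the outward unit normal $\nu$ of $\Omega$ in $S^3$. The normal plane of $\Sigma$ is spanned by $x$ and $\nu$, so
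$$\|m^\perp\|^2=\sin^2\beta+\cos^2\beta\cos^2\theta=\sin^2\beta\sin^2\theta+\cos^2\theta .$$
By the coarea formula, the integral we want is $\int I(\beta)\,d\beta$, where
$$I(\beta)=\int_c\max\Big(k\sqrt{1+\cot^2\theta},\ \sqrt{\sin^2\beta+\cot^2\theta}\Big).$$

Put
$$P=\cos\beta\,\sqrt{1-w^2},\qquad Q=w'\cos^2\beta .$$
The isoperimetric inequality in $L_\beta$ shows that $c$ has length at least $2\pi P$. As $\beta$ increases, $c$ moves across the meridians with outward speed $-\cot\theta$, so $\int_c\cot\theta=-2\pi Q$. The triangle inequality for integrals of vectors now gives
$$I(\beta)\ \ge\ 2\pi\max\Big(k\sqrt{P^2+Q^2},\ \sqrt{P^2\sin^2\beta+Q^2}\Big).\tag{2}$$

Define $r(\beta)\ge0$ by $r^2=w^2+(1-w^2)\sin^2\beta$. Differentiating,
$$rr'=\sqrt{1-w^2}\,\sin\beta\;P+wQ .$$
Two applications of the Cauchy–Schwarz inequality give
$$|rr'|\le r\sqrt{P^2+Q^2},\qquad |rr'|\le\sqrt{P^2\sin^2\beta+Q^2}.$$
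So (2) implies $I(\beta)\ge2\pi\max(k,r)\,|r'|$.

Finally, $r(0)=0$, and $r\to1$ as $\beta\to\pm\pi/2$. Integrating over the two halves of the interval proves the lemma. $\square$

**Lemma 7.3** *Let $\xi_0,\xi_1,\xi_2$ be independent standard Gaussian variables, and let $\lambda_1,\lambda_2\ge0$. Then*
$$\sqrt{\pi/2}\;\,\mathbb E\max\Big(|\xi_0|,\sqrt{\lambda_1\xi_1^2+\lambda_2\xi_2^2}\Big)\ \le\ \sqrt{(1+\lambda_1)(1+\lambda_2)},$$
*with equality if and only if $\lambda_1\lambda_2=0$.*

**Proof** Put $\psi(u)=\sqrt{\pi/2}\;\mathbb E\max(|\xi_0|,\sqrt u)$. Then $\psi(0)=1$, and
$$\psi'(u)=\frac1{2\sqrt u}\int_0^{\sqrt u}e^{-y^2/2}\,dy$$
is positive and decreasing. Hence
$$\psi(u+v)\le\psi(u)+\psi(v)-1\le\psi(u)\psi(v),$$
with equality throughout exactly when $uv=0$.

The identity $2\max(|x|,|y|)=|x+y|+|x-y|$ gives
$$\mathbb E\,\psi(\lambda\xi_1^2)=\sqrt{\pi/2}\;\mathbb E\,\big|\xi_0+\sqrt\lambda\,\xi_1\big|=\sqrt{1+\lambda}.$$
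Now take $u=\lambda_1\xi_1^2$ and $v=\lambda_2\xi_2^2$, and use independence. $\square$

**Proof of Lemma 7.1** Rescale so that $a_1=1$, and put
$$A=\operatorname{diag}(a_1,a_2,a_3,a_4),\qquad T=A^{-2}-I .$$
The matrix $T$ is positive semi-definite, and $Te_1=0$. A halving surface in $E$ has the form $A\Sigma$, where $\Sigma$ is a halving surface in $S^3$. In particular $\Gamma=A\Sigma_0$, where $\Sigma_0$ is the great sphere $\{x_1=0\}$.

At a point of $\Sigma$, let $\lambda_1,\lambda_2$ be the eigenvalues of the quadratic form $T$ restricted to the normal plane. By Jacobi's identity for complementary minors, the determinant of the form $A^2$ on the tangent plane is $\det A^2$ times the determinant of the form $A^{-2}$ on the normal plane. So
$$|A\Sigma|=\det A\int_\Sigma\sqrt{(1+\lambda_1)(1+\lambda_2)} .$$

Let $m$ be a centred Gaussian vector with covariance $T$, independent of $\xi_0$. At each point of $\Sigma$, the variable $\|m^\perp\|^2$ has the same distribution as $\lambda_1\xi_1^2+\lambda_2\xi_2^2$. Lemma 7.3 followed by Lemma 7.2 gives
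$$\frac{|A\Sigma|}{\det A}\ \ge\ \sqrt{\frac\pi2}\;\mathbb E\int_\Sigma\max(|\xi_0|,\|m^\perp\|)\ \ge\ 4\pi\sqrt{\frac\pi2}\;\mathbb E\int_0^1\max(|\xi_0|,\|m\|\,r)\,dr.\tag{3}$$
The right hand side does not depend on $\Sigma$.

For $\Sigma=\Sigma_0$ both inequalities are equalities. The first is an equality because the normal plane contains $e_1$, so $\lambda_1\lambda_2=0$. The second is an equality because $m$ lies in the hyperplane $\{x_1=0\}$. Therefore $|A\Sigma|\ge|\Gamma|$.

Suppose now that $a_1>a_2$, so that the kernel of $T$ is spanned by $e_1$. Let $A\Sigma$ be an invariant sphere of area $|\Gamma|$. Equality in (3) forces $\lambda_1\lambda_2=0$ everywhere, so every normal plane of $\Sigma$ contains $e_1$. Thus $x_1$ is constant on $\Sigma$. By invariance the constant is zero, so $\Sigma=\Sigma_0$. $\square$
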